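\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{The exact cut-set gap of the multi-pair bidirectional Gaussian relay network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian network in which $M\ge2$ pairs of users exchange messages through one relay is considered. For two pairs, the restricted cut-set bound was reached to within $2$ bits/sec/Hz per user by Sezgin, Avestimehr, Khajehnejad and Hassibi, and to within $1$ bit/sec/Hz by Yuan, Xin, Liew and Li. Here the best possible constant is determined for every $M$, for users whose inputs depend only on their own messages, as in both earlier schemes. For two pairs it is $\log_2(2\cos\frac{\pi}{9})=0.910\ldots$ bit/sec/Hz. In general it is given by an explicit recursion and equals $1-\Theta(4^{-M})$. If partners send at equal rates, the optimal constant is the logarithm of the $M$-bonacci constant, which is the golden ratio for two pairs. This value is optimal even if the users adapt their inputs to what they receive. The main tool is a new outer bound. For networks limited by the downlink, it also gives the non-adaptive capacity region to within a gap that vanishes as the downlink gains separate.
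\end{abstract}

\section{Introduction}
A relay that serves two users in both directions does not have to learn their messages. It may forward a combination from which each user removes its own contribution. On Gaussian channels such a combination can be decoded directly with lattice codes~\cite{Wilson}. Nam, Chung and Lee~\cite{Nam} showed in this way that a single pair comes within half a bit per real dimension of the cut-set bound.

\subsection{System under investigation}
When several pairs share the relay, they interfere on both hops. Sezgin, Avestimehr, Khajehnejad and Hassibi~\cite{Sezgin} proved that the cut-set bound is tight in the linear deterministic version of this network. For the complex Gaussian network with two pairs, their main theorem \cite[Theorem~2]{Sezgin} states that a \emph{restricted cut-set bound} is achievable to within $2$ bits/sec/Hz per user. This puts the full cut-set bound within $3$ bits/sec/Hz. The half-duplex mode and the case of more pairs were left for future work.

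Yuan, Xin, Liew and Li~\cite{Yuan} studied two pairs of non-adaptive users, whose inputs are functions of their own messages. They showed that the restricted bound is then a true outer bound, and they reduced the gap to half a bit per real dimension, that is, to $1$ bit/sec/Hz. To our knowledge this is the best published constant.

The obstacle to finding the optimal constant is the downlink. It is a Gaussian broadcast channel in which the receivers know some of the messages. The bounds of Asadi, Ong and Johnson~\cite{Asadi} and of Sima and Chen~\cite{Sima} for such channels leave a gap already for three receivers, for instance when the gain of one receiver lies between those of two partners.

\subsection{Main contributions}
We find the smallest constant with which the theorems of \cite{Sezgin,Yuan} hold for non-adaptive users, and we do so for any number of pairs (Theorem~\ref{thm:main}). For equal rates within each pair we find the smallest constant among all codes (Theorem~\ref{thm:sym}). We then replace the cut-set bound by a region that is asymptotically exact for downlink-limited networks (Theorem~\ref{thm:cap}). The half-duplex mode and the full cut-set bound are treated as corollaries.

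The converse places auxiliary receivers between the real ones and applies Costa's concavity of entropy power~\cite{CostaEPI} around each real receiver. Auxiliary receivers were developed as a converse technique by Gohari and Nair~\cite{Gohari}. A conditional form of Costa's inequality was applied to fading broadcast channels by Jafarian and Vishwanath~\cite{Jafarian}. The new point is that one parameter per receiver controls all cuts at once.

The codes are built from known parts. The uplink uses the message splitting of~\cite{Sezgin}, the unequal-power lattice rates of~\cite{Nam} and the successive cancellation of lattice sums~\cite{Nazer}. The relay regroups what it has decoded, as in~\cite{Yuan}. It combines network coding with dirty-paper coding~\cite{CostaDPC} and successive decoding, as in~\cite{Sima}. Our contribution on this side is a power allocation that meets the converse constant for all gains.

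Section~\ref{sec:model} gives the model and the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse. Section~\ref{sec:cor} contains the corollaries, and Section~\ref{sec:conc} concludes.

\section{Multi-pair bidirectional Gaussian relay network}\label{sec:model}

\subsection{System model}
The $M\ge2$ pairs $(A_1,B_1),\dots,(A_M,B_M)$ communicate through a full-duplex relay $R$. The relay and a user $u$ receive
\[
y_R=\sum_u h_{uR}x_u+z_R,\qquad y_u=h_{Ru}x_R+z_u .
\]
The noises are independent $\mathcal{CN}(0,1)$, the gains are known to all nodes, and each node has average power at most $P$. User $u$ sends a message $W_u$ of rate $R_u$ to its partner $\bar u$. The messages are independent and uniform. The two signal-to-noise ratios met by $W_u$ are
\[
s_u=|h_{uR}|^2P,\qquad g_u=|h_{R\bar u}|^2P .
\]
We call the node that wants $W_u$ \emph{receiver $u$}. It knows $W_{\bar u}$, and after normalization it observes $Y_u=\sqrt{g_u}X+Z_u$, where the relay signal $X$ has power at most $1$.

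The relay may use any function of its past observations. A code is \emph{non-adaptive} if the input of each user depends only on its own message. In an \emph{arbitrary} code it may also depend on that user's past observations. Achievability refers to vanishing error probability, and limits of achievable tuples count as achievable. A tuple $\bR$ is \emph{symmetric} if $R_u=R_{\bar u}$ for all $u$. Logarithms are binary, $C(t)=\log(1+t)$, and $(\bR-\delta)^+$ has components $\max(R_u-\delta,0)$.

\subsection{Cut-set upper-bounds and a motivating example}
A \emph{transversal} $\T$ is a nonempty set of users with at most one from each pair. We write $R(\T)=\sum_{u\in\T}R_u$, and similarly for other quantities. Three regions of nonnegative tuples are defined by the following inequalities, taken over all transversals:
\begin{align*}
\Cb:\quad & R(\T)\le\min\Big(C\big(s(\T)\big),\ C\big(\max_{u\in\T}g_u\big)\Big),\\
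\Cb_{\mathsf{ind}}:\quad & R(\T)\le\min\Big(C\big(s(\T)\big),\ C\big(g(\T)\big)\Big),\\
\Cb_{\mathsf{cs}}:\quad & R(\T)\le\min\Big(C\big((\textstyle\sum_{u\in\T}\sqrt{s_u})^2\big),\ C\big(g(\T)\big)\Big).
\end{align*}
Clearly $\Cb\subseteq\Cb_{\mathsf{ind}}\subseteq\Cb_{\mathsf{cs}}$. For $M=2$, $\Cb$ is the restricted cut-set bound of \cite{Sezgin,Yuan}. The region $\Cb_{\mathsf{ind}}$ is the cut-set bound for independent user inputs, and $\Cb_{\mathsf{cs}}$ is the cut-set bound for arbitrary codes used in~\cite{Sezgin}.

As an example, take two pairs with a strong uplink. Number the messages so that the pairs are $\{1,3\}$ and $\{2,4\}$, and let $1+g_j=L^{2j}$ with $L$ large. The tuple $(2,2,4,4)\log L$ meets the constraints of $\Cb$ for $\{1\}$, $\{1,2\}$, $\{2,3\}$ and $\{3,4\}$ with equality.

Let the relay send one layer for each receiver, and let $b_j$ be the share of the later layers in the interference plus noise at receiver $j$. This interference costs $-\log(1-b_j)$ in the $j$th constraint. Keeping it that small costs $-\log b_j$ in the next one. A loss of $-\log x$ per user therefore calls for
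\[
x\le1-b_1,\qquad x^2\le b_1(1-b_2),\qquad x^2\le b_2(1-b_3),\qquad x^2\le b_3 .
\]
The largest feasible $x$ solves $x^3+3x^2=1$, so that $1/x=2\cos(\pi/9)$. This calculation is only a guide. We will prove that no non-adaptive code does better on this network and that no two-pair network is worse.

\subsection{Gap to the capacity region}
For $\gamma\in(1,2]$ put $\beta_j=1$ for $j\le0$, and continue by
\begin{equation}\label{eq:rec}
\beta_j=\gamma-\frac{1}{\beta_{j-1}\cdots\beta_{j-M+1}},\qquad j\ge1,
\end{equation}
for as long as the earlier terms are positive.

\begin{lemma}\label{lem:const}
For each $K\ge2$ there is a unique $\gamma\in(1,2)$ with $\beta_1,\dots,\beta_{K-1}>0=\beta_K$. For this $\gamma$ the sequence is nonincreasing. Denote this $\gamma$ by $\phi_M$ when $K=M$ and by $\gamma_M$ when $K=2M$. Then
\begin{gather}
\sum_{k=1}^M\phi_M^{-k}=1,\qquad \gamma_2=2\cos\frac\pi9,\qquad 4^{-M}<2-\gamma_M\le\frac{1}{2^{M-1}(2^M-M)},\nonumber\\
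(2/\gamma_M)^M\le 8/7,\qquad (2/\phi_M)^M\le4(1-1/\phi_M).\label{eq:num}
\end{gather}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:const}.
\end{IEEEproof}

In particular $\log\gamma_2=0.910\ldots$, $\log\gamma_3=0.983\ldots$, $\log\phi_2=0.694\ldots$ and $\log\phi_3=0.879\ldots$ The main result is the following.

\begin{theorem}\label{thm:main}
Let $M\ge2$.
\begin{enumerate}
\item[(a)] For all channel gains and all $\bR\in\Cb_{\mathsf{ind}}$, the tuple $(\bR-\log\gamma_M)^+$ is achievable with non-adaptive codes.
\item[(b)] For every $\delta<\log\gamma_M$ there are channel gains and a tuple $\bR\in\Cb$, with all $R_u\ge2$, such that $\bR-\delta$ is not achievable with non-adaptive codes.
\end{enumerate}
\end{theorem}

Thus $\log\gamma_M$ is the exact worst-case gap for both $\Cb$ and $\Cb_{\mathsf{ind}}$. Two uses of a real channel form one use of a complex channel, so the optimal value of the constant $\frac12$ in~\cite{Yuan} is $\frac12\log(2\cos\frac\pi9)=0.455\ldots$

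\begin{theorem}\label{thm:sym}
Let $M\ge2$.
\begin{enumerate}
\item[(a)] For all channel gains and all symmetric $\bR\in\Cb_{\mathsf{ind}}$, the tuple $(\bR-\log\phi_M)^+$ is achievable with non-adaptive codes.
\item[(b)] For every $\delta<\log\phi_M$ there are channel gains and a symmetric $\bR\in\Cb$, with all $R_u\ge2$, such that $\bR-\delta$ is not achievable even with arbitrary codes.
\end{enumerate}
\end{theorem}

For the third result, number the messages $1,\dots,2M$ by increasing $g_j$ and put $G_j=1+g_j$. For $L>1$, call the downlink \emph{$L$-separated} if $G_1\ge L$ and $G_{j+1}\ge L^2G_j$ for all $j<2M$. Let $\mathcal{R}$ be the set of $\br\ge0$ for which there are $b_1,\dots,b_{2M}\in[0,1]$ such that
\begin{equation}\label{eq:region}
2^{r(\T)}\le G_j(1-b_j)\prod_{u\in\T\setminus\{j\}}b_u,\qquad j=\max\T,
\end{equation}
for every transversal $\T$ in the support of $\br$.

\begin{theorem}\label{thm:cap}
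Let the downlink be $L$-separated.
\begin{enumerate}
\item[(a)] If $s_u\ge2^MG_u$ for all $u$, then every tuple in $\mathcal R$ is achievable with non-adaptive codes.
\item[(b)] If $\bR$ is achievable with non-adaptive codes, then $(\bR-\log(1+1/L))^+\in\mathcal R$.
\end{enumerate}
\end{theorem}

\section{Achievability strategy}\label{sec:ach}
The relay decodes a function of the messages of each pair and forwards hashes of it in the next block. We call $\br$ \emph{computable} if for each $\theta<1$ there are random uplink codes of rates $\theta\br$, and functions $F_i$ of $(W_{A_i},W_{B_i})$ determined by the code, such that the following hold with probability tending to one as the block length $n$ grows:
\begin{itemize}
\item the relay recovers $F_1,\dots,F_M$;
\item any change of just one of the two transmitted messages of pair $i$ would change $F_i$.
\end{itemize}
By time sharing, the computable tuples form a convex set.

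For every $\epsilon>0$, each block sent below has energy at most $(1+\epsilon)nP$ with probability tending to one. Replacing the other blocks by zero and appending $\epsilon n$ silent symbols meets the power constraint at an arbitrarily small cost in rate.

\subsection{Lattice coding}
We use Siegel's mean value theorem~\cite{Siegel}, in the manner of Loeliger~\cite{Loeliger}. It states that for every $V>0$ there is a random lattice $\Lambda\subset\mathbb{R}^{2n}=\mathbb C^n$ of covolume $V$ such that, for every Borel set $\mathcal A$,
\begin{equation}\label{eq:siegel}
\mathbb E\,|(\Lambda\setminus\{0\})\cap\mathcal A|=\vol(\mathcal A)/V .
\end{equation}

Let $\mathcal B(p)$ be the centered ball of radius $\sqrt{np}$. To form a codebook of power $p>0$ on $\Lambda$, draw a shift $\xi$ uniformly from $\mathcal B(p)$. Then draw the codewords independently and uniformly from the $J(\xi)$ points of $(\xi+\Lambda)\cap\mathcal B(p)$. Integration over a fundamental cell of $\Lambda$ shows that each codeword is uniform on $\mathcal B(p)$, independently of $\Lambda$, and that
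\begin{equation}\label{eq:coll}
\Pr(\text{two given codewords coincide})=\mathbb E[1/J(\xi)]\le V/\vol\mathcal B(p).
\end{equation}

\subsection{Encoding at the nodes}
The uplink has layers $j=1,\dots,K$. Each belongs to one pair and has its own independent lattice $\Lambda_j$. The users $u,\bar u$ of that pair draw independent codebooks on $\Lambda_j$, of powers $p_{u,j}$ and $p_{\bar u,j}$, not both zero. A user with power zero has shift and codeword $0$. Each user splits its message among its layers and sends the sum of its codewords divided by $h_{uR}$. Put
\[
N_0=1,\qquad N_j=N_{j-1}+p_{u,j}+p_{\bar u,j}.
\]

\subsection{Uplink: Decoding at the relay}
\begin{lemma}\label{lem:layers}
If $\sum_jp_{u,j}\le s_u$ for all $u$, then the following tuple is computable:
\[
r_u=\sum_{j:\,p_{u,j}>0}\Big(\log\Big[\frac{p_{u,j}}{N_j-N_{j-1}}\cdot\frac{N_j}{N_{j-1}}\Big]\Big)^+ .
\]
\end{lemma}
\begin{IEEEproof}
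Let $E_j=(N_j-N_{j-1})N_{j-1}/N_j$, and give $\Lambda_j$ the covolume $\vol\mathcal B((1+\epsilon)^2E_j)$. The sum $t_j$ of the two codewords of layer $j$ lies in a known coset of $\Lambda_j$. The relay decodes and subtracts $t_K,\dots,t_1$ in turn.

At step $j$ it holds $y=t_j+\dots+t_1+z_R$ and forms $\alpha y$, where $\alpha=1-N_{j-1}/N_j$. The transmitted codewords and the noise are independent and isotropic. Hence, in probability,
\[
\|\alpha y-t_j\|^2/n\to(1-\alpha)^2(N_j-N_{j-1})+\alpha^2N_{j-1}=E_j .
\]
So $t_j\in\alpha y+\mathcal B((1+\epsilon)E_j)$ with probability tending to one. The vector $\alpha y-t_j$ is independent of $\Lambda_j$. By \eqref{eq:siegel}, this ball contains another point of the coset with probability at most $(1+\epsilon)^{-n}$.

Let $F_i$ be the list of the sums $t_j$ of pair $i$. By \eqref{eq:coll}, a transmitted codeword differs from all others in its codebook, with probability tending to one, if the rate is below $\log(p_{u,j}/E_j)-2\log(1+\epsilon)$. Since $\epsilon>0$ is arbitrary, the lemma follows.
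\end{IEEEproof}

Appendix~\ref{app:up} chooses the layers and powers and proves the next lemma.

\begin{lemma}\label{lem:up}
Let $\frac12\le x<1$, and let $\br\ge0$ satisfy
\begin{equation}\label{eq:up}
2^{r(\T)}\le x^{|\T|}\big(1+s(\T)\big)
\end{equation}
for all transversals in its support. Then $\br$ is computable in each of the following cases:
\begin{enumerate}
\item[(i)] $(2x)^M\le8/7$;
\item[(ii)] $\br$ is symmetric and $(2x)^M\le4(1-x)$.
\end{enumerate}
\end{lemma}

\subsection{Encoding at the relay}
Discard the messages of rate zero, and number the others $1,\dots,K$ so that $0<g_1\le\dots\le g_K$. Call $k$ \emph{strong} if its partner $\bar k$ is one of $1,\dots,k-1$, and \emph{weak} otherwise. A strong $k$ is \emph{redundant} if $r_k\le r_{\bar k}$.

We will choose levels $1=\zeta_0\ge\zeta_1\ge\dots\ge\zeta_K$. Downlink layer $j$ serves the pair of receiver $j$ and has power $\zeta_{j-1}-\zeta_j$. Put
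\[
c_j(k)=\log\frac{1+g_k\zeta_{j-1}}{1+g_k\zeta_j},
\]
which is nondecreasing in $k$ when $\zeta_j\ge0$. A strong receiver $k$ will decode layers $1,\dots,m(k)$, where $m(k)\in\{\bar k,k\}$. Let $\nu(j)$ be the least strong $k$ with $m(k)\ge j$, and let $\nu(j)=j$ if there is none. Then $\nu(j)\ge j$. Layer $j$ is given the rate $\rho_j=c_j(\nu(j))$.

The levels are chosen for $k=1,2,\dots$ as follows.
\begin{itemize}
\item If $k$ is weak, choose $\zeta_k$ so that $c_k(k)=r_k$.
\item If $k$ is strong and $r_k>\rho_{\bar k}$, choose $\zeta_k$ so that $c_k(k)=r_k-\rho_{\bar k}$, and set $m(k)=k$.
\item If $k$ is strong and $r_k\le\rho_{\bar k}$, set $\zeta_k=\zeta_{k-1}$ and $m(k)=\bar k$.
\end{itemize}
In both strong cases $m(k)\ge\bar k$, so $\rho_{\bar k}$ is known before step $k$. In the first two cases we call $k$ \emph{active}. Its equation has a unique solution in $(-1/g_k,\zeta_{k-1})$, and the construction fails only if this solution is negative. A redundant $k$ is never active, because $\rho_{\bar k}\ge c_{\bar k}(\bar k)=r_{\bar k}$.

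\begin{lemma}\label{lem:down}
Suppose that there are $b_1,\dots,b_K\in[0,1]$ such that every transversal $\T=\{u_1<\dots<u_l\}$ of non-redundant messages satisfies
\begin{equation}\label{eq:down}
2^{r(\T)}\le(1+g_{u_1})(1-b_{u_l})\prod_{h<l}\Big(1-b_{u_h}+b_{u_h}\frac{g_{u_{h+1}}}{g_{u_h}}\Big).
\end{equation}
Then all the levels are nonnegative.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:down}.
\end{IEEEproof}

Suppose now that the levels are nonnegative. Fix $\theta<\theta'<1$, and let the messages have rates $\theta\br$. For each active $j$, the relay applies an independent uniformly random hash function of rate $\theta'\rho_j$ to the value $F_i$ of the corresponding pair. It sends the hash by dirty-paper coding against the earlier layers.

The reference distribution has independent $X_j\sim\mathcal{CN}(0,\zeta_{j-1}-\zeta_j)$, and
\[
S_j=X_1+\dots+X_{j-1},\qquad U_j=X_j+\alpha_jS_j,\qquad \alpha_j=\frac{\zeta_{j-1}-\zeta_j}{\zeta_{j-1}+1/g_j}.
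\]
The signal $X$ is the sum of the $X_j$ and an independent Gaussian filler of power $\zeta_K$. We have
\begin{equation}\label{eq:dpc}
I(U_j;Y_j)-I(U_j;S_j)=c_j(j),\qquad I(U_j;Y_k,S_j)-I(U_j;S_j)=c_j(k).
\end{equation}
The first identity is Costa's~\cite{CostaDPC}. The left side of the second is $I(X_j;Y_k|S_j)$.

Let $\imath$ denote information density, let $\eta>0$ be small, and put $\tau=n(I(U_j;S_j)+\eta)$. For each hash value of layer $j$, generate a bin of $\lceil2^{\tau+n\eta}\rceil$ independent sequences $U_j^n$ from the reference marginal. Attach to each an independent uniform mark in $[0,1]$. In the bin of the actual hash, the relay selects the first sequence with $\imath(U_j^n;S_j^n)\le\tau$ whose mark is at most $2^{\imath(U_j^n;S_j^n)-\tau}$. If there is none, it takes the first sequence of the bin. It then sets $X_j^n=U_j^n-\alpha_jS_j^n$.

\subsection{Downlink: Decoding at the nodes}
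\begin{lemma}\label{lem:decode}
If $\br$ is computable and the levels are nonnegative, then $\br$ is achievable with non-adaptive codes.
\end{lemma}
\begin{IEEEproof}
Given $S_j^n$, let $q$ be the probability of $\{\imath\le\tau\}$ under the reference conditional law of $U_j^n$. A sequence in the bin qualifies with probability $q2^{-\tau}$. A qualifying sequence has that law conditioned on $\{\imath\le\tau\}$, and $q\to1$ in probability. By induction on $j$, the transmitted layers are within $o(1)$ in total variation of $n$ independent copies of the reference distribution.

Consider a decoder of layer $j$ with an observation $O^n$ and a list of hash values that contains the true one. It looks for the listed bin that has a sequence with $\imath(U_j^n;O^n)>n(I(U_j;O)-\eta)$. The true bin passes with probability tending to one. A sequence in another bin is independent of the observation and the list, so it passes with probability at most $2^{-n(I(U_j;O)-\eta)}$. Decoding therefore succeeds if the list has rate below $I(U_j;O)-I(U_j;S_j)-3\eta$.

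A weak receiver $j$ uses $O=Y_j$. Its own message leaves a list of rate at most $\theta r_j<c_j(j)$. By \eqref{eq:dpc} it recovers its hash, whose rate is $\theta'\rho_j\ge\theta'r_j$.

A strong receiver $k$ decodes the active layers $j\le m(k)$ in increasing order, with $O=(Y_k,S_j)$ and the full list. After each layer it repeats the relay's encoding step to update $S_j^n$. This succeeds by \eqref{eq:dpc}, because $\nu(j)\le k$ gives $\theta'\rho_j<c_j(k)$. The hashes of its own pair have total rate at least $\theta'r_k$.

Thus each receiver $u$ knows hashes of $F_i$ of total rate at least $\theta'r_u$. It has $2^{n\theta r_u}$ candidates for $W_u$, and every wrong one changes $F_i$. A union bound shows that it identifies $W_u$ with probability tending to one. Finally, fix a good realization of the code and pipeline the two hops over many blocks.
\end{IEEEproof}

\subsection{Gap analysis}\label{sec:gap}
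\begin{IEEEproof}[Proof of Theorems~\ref{thm:main}(a) and~\ref{thm:sym}(a)]
Let $\gamma=\gamma_M$ or $\gamma=\phi_M$, respectively, and let $\br=(\bR-\log\gamma)^+$. On transversals in the support of $\br$,
\[
2^{r(\T)}\le\gamma^{-|\T|}\min\big(1+s(\T),\,1+g(\T)\big).
\]
By \eqref{eq:num} and Lemma~\ref{lem:up} with $x=1/\gamma$, the tuple $\br$ is computable.

There are at most $2M$ non-redundant messages, and at most $M$ in the symmetric case. Give the $j$th of them the parameter $b=\beta_j/\gamma$. These parameters are at most $1-1/\gamma<\frac12$, so the $h$th factor of the product in \eqref{eq:down} is at least $b_{u_h}(1+g_{u_{h+1}}/g_{u_h})$. By induction on $l$,
\[
(1+g_{u_1})\prod_{h<l}\Big(1+\frac{g_{u_{h+1}}}{g_{u_h}}\Big)\ge1+g(\T).
\]
Let $j_1<\dots<j_l=j$ be the ranks of the elements of $\T$ among the non-redundant messages. By \eqref{eq:rec},
\[
(1-b_{u_l})\prod_{h<l}b_{u_h}=\gamma^{-l}\,\frac{\beta_{j_1}\cdots\beta_{j_{l-1}}}{\beta_{j-1}\cdots\beta_{j-M+1}}\ge\gamma^{-l}.
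\]
The inequality holds because $l\le M$ and the $\beta$'s are nonincreasing and at most $1$. Hence \eqref{eq:down} holds, and Lemmas~\ref{lem:down} and~\ref{lem:decode} apply.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cap}(a)]
For $\br\in\mathcal R$ we have $2^{r(\T)}\le G_j\le2^{-M}s_j$, so Lemma~\ref{lem:up} applies with $x=\frac12$. Also $(1+g_{u_1})g_{u_l}/g_{u_1}\ge G_{u_l}$, so \eqref{eq:region} implies \eqref{eq:down}. Lemmas~\ref{lem:down} and~\ref{lem:decode} complete the proof.
\end{IEEEproof}

\section{Upper bound beyond the cut-set bound}\label{sec:conv}

\subsection{Auxiliary receivers}
Fix a non-adaptive code of length $n$, and write $X\in\mathbb C^n$ for the relay's block. It is determined by the messages and the relay's noise, so $X$ and the messages are jointly independent of the downlink noises.

For $G\ge1$ define an auxiliary output $Y(G)=\sqrt{G-1}\,X+Z$, with independent standard Gaussian noise $Z$. For a set $\Sc$ of pairs, let $\mathbf W_\Sc$ consist of both messages of every pair in $\Sc$. Put
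\[
\Phi_\Sc(G)=\tfrac1nI\big(X;Y(G)\,\big|\,\mathbf W_\Sc\big),\qquad D_\Sc(G)=\Phi_\Sc(G)-\log G .
\]

\begin{lemma}\label{lem:prop}
These functions have the following properties.
\begin{enumerate}
\item[(i)] $2^{\Phi_\Sc}$ is concave on $[1,\infty)$.
\item[(ii)] $\Phi_\Sc\ge0$, $D_\Sc\le0$, and $D_\Sc$ is nonincreasing.
\item[(iii)] If $\Sc\subseteq\Sc'$, then $\Phi_\Sc-\Phi_{\Sc'}$ is nondecreasing.
\item[(iv)] If $i\notin\Sc$, then $\Phi_\emptyset-\Phi_{\{i\}}\le\Phi_\Sc-\Phi_{\Sc\cup\{i\}}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Costa's theorem~\cite{CostaEPI} states that $\psi(t)=2^{h(X+\sqrt tZ)/n}$ is concave in $t>0$, for any $X\in\mathbb C^n$ of finite second moment that is independent of $Z$. Hence
\[
2^{I(X;\sqrt gX+Z)/n}=g\,\psi(1/g)/(\pi e)
\]
is concave in $g$. Apply this given each value of $\mathbf W_\Sc$. A weighted geometric mean of positive concave functions is concave, which proves (i).

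Let $f=2^{\Phi_\Sc}$. The power constraint gives $1\le f(G)\le G$. For $1<G<G'$, concavity then gives
\[
\frac{f(G')-f(G)}{G'-G}\le\frac{f(G)-1}{G-1}\le\frac{f(G)}{G}.
\]
So $f(G')/G'\le f(G)/G$, which proves (ii).

Finally, $n(\Phi_\Sc-\Phi_{\Sc'})=I(\mathbf W_{\Sc'};Y(G)|\mathbf W_\Sc)$. Property (iii) follows by data processing, and (iv) follows from the independence of the messages.
\end{IEEEproof}

\begin{lemma}\label{lem:outer}
Let the downlink be $L$-separated, and let $\bR$ be achievable with non-adaptive codes. Then there are $b_1,\dots,b_{2M}\in[0,1]$ such that, for every transversal $\T$ and $j=\max\T$,
\begin{equation}\label{eq:outer}
2^{R(\T)}\le(1+1/L)^{|\T|}\,G_j(1-b_j)\prod_{u\in\T\setminus\{j\}}b_u .
\end{equation}
\end{lemma}
\begin{IEEEproof}
For a message $j$ of pair $i$, define $\hat r_j$, $a_j$ and $b'_j$ by
\begin{align*}
\hat r_j&=\Phi_\emptyset(G_j)-\Phi_{\{i\}}(G_j),\\
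\log a_j&=\Phi_{\{i\}}(G_j/L)-\Phi_{\{i\}}(G_j),\\
\log b'_j&=D_{\{i\}}(LG_j)-D_{\{i\}}(G_j).
\end{align*}
Since $n\hat r_j=I(W_j,W_{\bar j};Y_j^n)\ge I(W_j;Y_j^n|W_{\bar j})$, Fano's inequality gives $R_j\le\hat r_j+o(1)$. Moreover,
\[
G_j=\frac{L}{L+1}\cdot\frac{G_j}{L}+\frac1{L+1}\cdot LG_j ,
\]
so property (i) gives
\begin{equation}\label{eq:ab}
a_j+b'_j\le1+1/L .
\end{equation}

Let $\T=\{u_1<\dots<u_l\}$. Let $\Sc_h$ be the set of pairs of $u_1,\dots,u_h$, with $\Sc_0=\emptyset$. For $h<l$ and $u=u_h$, we use (iv), (iii) and (ii) in this order:
\begin{align}
\hat r_u&\le D_{\Sc_{h-1}}(G_u)-D_{\Sc_h}(G_u)\nonumber\\
&\le D_{\Sc_{h-1}}(G_u)-D_{\Sc_h}(LG_u)+\log b'_u\nonumber\\
&\le D_{\Sc_{h-1}}(G_{u_h}/L)-D_{\Sc_h}(G_{u_{h+1}}/L)+\log b'_u .\label{eq:step}
\end{align}
The last line uses the separation $LG_{u_h}\le G_{u_{h+1}}/L$. For the last element $j=u_l$, in pair $i$, properties (ii) and (iv) give
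\begin{align}
\hat r_j&\le\log L+\Phi_\emptyset(G_j/L)-\Phi_{\{i\}}(G_j/L)+\log a_j\nonumber\\
&\le\log L+\Phi_{\Sc_{l-1}}(G_j/L)+\log a_j\nonumber\\
&=\log G_j+D_{\Sc_{l-1}}(G_j/L)+\log a_j .\label{eq:last}
\end{align}
The sum of \eqref{eq:step} over $h<l$ and \eqref{eq:last} telescopes. Since $D_\emptyset\le0$, we obtain
\[
2^{\hat r(\T)}\le G_j\,a_j\prod_{u\in\T\setminus\{j\}}b'_u .
\]
Put $b_j=b'_j/(1+1/L)$. By \eqref{eq:ab}, $b_j\in[0,1]$ and $a_j\le(1+1/L)(1-b_j)$. These numbers depend on the code but not on $\T$. Passing to a subsequence of codes along which they converge proves \eqref{eq:outer}.
\end{IEEEproof}

Theorem~\ref{thm:cap}(b) follows by dividing \eqref{eq:outer} by $(1+1/L)^{|\T|}$.

\subsection{Worst-case networks}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
Write $\gamma=\gamma_M$, and choose $L\ge2$ with $2^\delta(1+1/L)<\gamma$. Let the pairs be $\{i,i+M\}$. Take $G_j=L^{2j}$ and $s_j=g_{2M}$ for all $j$, and set
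\[
R_j=2\log L\quad(j\le M),\qquad R_j=4\log L\quad(j>M).
\]
A transversal $\T$ with largest element $j$ is disjoint from $\{u-M:u\in\T,\ u>M\}$, and both sets lie in $\{1,\dots,j\}$. Hence $R(\T)\le2j\log L=\log G_j$, and $\bR\in\Cb$. Equality holds for each of the transversals
\[
\T_j=\{\max(1,j-M+1),\dots,j\},\qquad 1\le j\le2M .
\]

Suppose that $\bR-\delta$ is achievable with non-adaptive codes. Take $b_1,\dots,b_{2M}$ from Lemma~\ref{lem:outer}, and put $\tilde\beta_j=\gamma b_j$, with $\tilde\beta_j=1$ for $j\le0$. For $\T_j$, inequality \eqref{eq:outer} and the choice of $L$ give
\[
(\gamma-\tilde\beta_j)\,\tilde\beta_{j-1}\cdots\tilde\beta_{j-M+1}>1 .
\]
Comparison with \eqref{eq:rec} shows by induction that $\tilde\beta_j<\beta_j$ for $1\le j\le2M$. But $\beta_{2M}=0\le\tilde\beta_{2M}$, a contradiction.
\end{IEEEproof}

Theorem~\ref{thm:sym}(b) needs only one transversal, and a classical argument that tolerates feedback suffices. It is given in Appendix~\ref{app:sym}.

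\section{Half-duplex mode and arbitrary codes}\label{sec:cor}
Let a half-duplex relay listen during the first fraction $\Delta\in(0,1)$ of the time and transmit during the rest. Each node has power $P$ while it transmits. The users hear nothing before they finish sending, so adaptation plays no role. The cut-set bound is
\begin{equation}\label{eq:hd}
R(\T)\le\min\big(\Delta\,C(s(\T)),\ (1-\Delta)\,C(g(\T))\big).
\end{equation}

\begin{coro}
In this half-duplex network, the bound \eqref{eq:hd} is achievable to within $\max(\Delta,1-\Delta)\log\gamma_M$ per user. For $\Delta\le\frac12$, no smaller constant is valid for all channel gains.
\end{coro}
\begin{IEEEproof}
Let $\br$ be the reduced tuple. Apply the uplink analysis of Section~\ref{sec:gap} to $\br/\Delta$ and the downlink analysis to $\br/(1-\Delta)$. The proof of Lemma~\ref{lem:decode} does not need equal block lengths on the two hops. For the converse, Lemma~\ref{lem:outer} applies to the rates divided by $1-\Delta$. Use the network from the proof of Theorem~\ref{thm:main}(b), with rates multiplied by $1-\Delta$ and sufficiently large uplink gains.
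\end{IEEEproof}

\begin{coro}\label{cor:all}
In the full-duplex network with arbitrary codes, the smallest per-user gap to $\Cb$ that is valid for all $M$ and all gains is exactly $1$ bit/sec/Hz. The gap to $\Cb_{\mathsf{cs}}$ is at most
\[
\log\gamma_M+\max_{1\le k\le M}\frac{\log k}{k},
\]
which is below $1.42$ for two pairs and below $1.53$ for every $M$.
\end{coro}
\begin{IEEEproof}
The first claim follows from Theorems~\ref{thm:main}(a) and~\ref{thm:sym}(b), since $\gamma_M<2$ and $\phi_M\to2$. For the second, $(\sum_{u\in\T}\sqrt{s_u})^2\le|\T|\,s(\T)$. So $\bR\in\Cb_{\mathsf{cs}}$ implies $(\bR-\max_{k\le M}\frac{\log k}k)^+\in\Cb_{\mathsf{ind}}$, and Theorem~\ref{thm:main}(a) applies.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
For non-adaptive users, the worst-case distance between the restricted cut-set bound and the capacity region of the $M$-pair network is $\log\gamma_M$ per user. It is approached when the downlink gains are widely separated and the pairs alternate in their order. For symmetric rates the distance is $\log\phi_M$, with or without adaptation.

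Two constants remain undetermined. For fixed $M$, asymmetric rates and arbitrary full-duplex codes, we have shown only that the optimal gap to $\Cb$ lies between $\log\phi_M$ and $\log\gamma_M$. We also do not claim that the gap to $\Cb_{\mathsf{cs}}$ in Corollary~\ref{cor:all} is optimal.

\appendices

\section{Proof of Lemma~\ref{lem:const}}\label{app:const}
By induction, as long as the earlier terms are positive, $\beta_j$ is continuous and strictly increasing in $\gamma$, and $\beta_j\le\beta_{j-1}$. At $\gamma=2$ all terms equal $1$. So the values of $\gamma$ with $\beta_1,\dots,\beta_K>0$ form an interval $(\gamma^*,2]$. On this interval, $\beta_{j+1}>0$ forces $\beta_j>\frac12$ for $j<K$. By continuity, at $\gamma^*$ we have $\beta_j\ge\frac12$ for $j<K$ and $\beta_K=0$. Monotonicity gives uniqueness.

Let $\Pi_j=\beta_1\cdots\beta_j$, with $\Pi_j=1$ for $j\le0$. Then $\Pi_j\ge\gamma\Pi_{j-1}-1$, with equality for $j\le M$. Hence
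\[
\gamma^{-j}\Pi_j\ge1-\sum_{k=1}^j\gamma^{-k},
\]
again with equality for $j\le M$. Taking $j=M$ gives the equation for $\phi_M$. Taking $j=2M$ and summing the geometric series gives $2-\gamma_M\ge\gamma_M^{-2M}>4^{-M}$.

For $M=2$ we have $\Pi_j=\gamma\Pi_{j-1}-\Pi_{j-2}$, so $\Pi_4=(\gamma-1)(\gamma^3-3\gamma-1)$. The only root in $(1,2)$ is $2\cos(\pi/9)$.

At $\gamma=\gamma_M$, the inequality $1/\beta\ge1+(1-\beta)$ and \eqref{eq:rec} give
\[
1-\beta_j\ge(2-\gamma)+\sum_{i=j-M+1}^{j-1}(1-\beta_i).
\]
So $1-\beta_j\ge(2-\gamma)f_j$, where $f_j=0$ for $j\le0$ and $f_j=1+\sum_{i=j-M+1}^{j-1}f_i$ for $j\ge1$. For $j\ge2$ we have $f_j=2f_{j-1}-f_{j-M}$. It follows that $f_k=2^{k-1}$ and $f_{M+k}=2^{k-1}(2^M-k)$ for $1\le k\le M$. Setting $j=2M$ gives the upper bound on $2-\gamma_M$.

It remains to check \eqref{eq:num}. For $M=2$ it follows from $\cos^2(\pi/9)=0.883\ldots>7/8$ and $\phi_2^{-2}=1-\phi_2^{-1}$. Let $M\ge3$. Then $2-\gamma_M\le1/(4M)$, so $(\gamma_M/2)^M\ge7/8$ by Bernoulli's inequality. The number $x=1/\phi_M$ satisfies $x<0.55$ and $2x=1+x^{M+1}$. Therefore
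\[
(2x)^M\le\exp(M\cdot0.55^{M+1})\le\exp(3\cdot0.55^4)<1.4<4(1-x).
\]

\section{Proof of Lemma~\ref{lem:up}}\label{app:up}

\subsection{Reduction to a chain}
Label each pair so that $r_A\ge r_B$. As in \cite[Lemma~2]{Sezgin}, we may assume $s_A\ge s_B$. Indeed, if $s_B$ is lowered to $s_A$, then \eqref{eq:up} for a transversal containing $B$ follows from the inequality with $A$ in its place.

We describe the traffic by \emph{items}, each with a rate $y$, a power budget $\sigma\ge0$ and a weight $d$.
\begin{itemize}
\item A pair with $r_A>0=r_B$ has a \emph{single} item $(y,\sigma,d)=(r_A,s_A,1)$, sent by $A$.
\item A pair with $r_B>0$ has a \emph{common} item $(r_B,s_B,1)$, sent by both users.
\item If $r_A>r_B>0$, the pair also has an \emph{excess} item $(r_A-r_B,\,s_A-s_B,\,0)$, sent by $A$.
\end{itemize}
A set of items is \emph{closed} if it contains the common item of each of its excess items. Condition \eqref{eq:up} says that the vector of item rates lies in the polytope
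\[
Q=\big\{y\ge0:\ y(\Sc)\le\log(1+\sigma(\Sc))+d(\Sc)\log x\ \text{ for all closed }\Sc\big\}.
\]
We show that every $y\in Q$ gives a computable tuple, with each user spending at most the sum of the budgets of its items. We use induction on the number $K$ of items. By convexity, we may take $y$ to be a vertex.

Suppose that some item has rate zero. If it is a common item that has an excess item, merge the two into a single item and add their budgets. Otherwise delete it. The constraints of the smaller system are among those of $Q$, so the induction hypothesis applies.

Now let all rates be positive. The right sides of the constraints are submodular in $\Sc$. So the tight closed sets, which include $\emptyset$, are closed under union and intersection. Their indicator vectors span $\mathbb R^K$, so they cover all items and separate any two. A maximal chain of tight sets therefore adds one item at a time. Indeed, if $\Sc\subset\Sc'$ are tight and a tight set $\mathcal U$ separates two items of $\Sc'\setminus\Sc$, then $\Sc\cup(\mathcal U\cap\Sc')$ is tight and lies strictly between them.

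Number the items along such a chain, and put $T_j=1+\sigma_1+\dots+\sigma_j$. Each common item precedes its excess item, and
\begin{equation}\label{eq:chain}
2^{y_j}=x^{d_j}\,T_j/T_{j-1}.
\end{equation}
Item $j$ is given layer $j$ in Lemma~\ref{lem:layers}. It suffices to show that no user needs more power than $\sigma_j$ in that layer.

\subsection{Case (i)}
Here $x\le\sqrt{2/7}<0.54$. We move part of each excess rate into the common layer of its pair. Go through the excess items in order. For item $j$ choose the largest $\epsilon_j\in[0,y_j]$ such that the product of the numbers
\[
v_h=\frac{2}{1+2^{-\epsilon_h}}\ge1,
\]
over the excess items $h\le j$, is at most $8/7$. A common item inherits $(\epsilon,v)$ from its excess item, and has $(\epsilon,v)=(0,1)$ if there is none. Note that $2^{\epsilon}=v/(2-v)$.

Put $\kappa_j=N_j/T_j$, so that $\kappa_0=1$. The middle column of the following table defines the layers, and the last column follows from \eqref{eq:chain}:
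\[
\begin{array}{l|c|c}
\text{item }j & N_j/N_{j-1} & \kappa_j/\kappa_{j-1}\\ \hline
\text{single} & 2^{y_j} & x\\
\text{common} & 2^{y_j+1}/(2-v_j) & 2x/(2-v_j)\\
\text{excess} & 2^{y_j-\epsilon_j} & (2-v_j)/v_j
\end{array}
\]
In a common layer, $A$ takes the fraction $v_j/2$ of the power $N_j-N_{j-1}$, and $B$ takes the rest. By Lemma~\ref{lem:layers} their rates in this layer are $y_j+\epsilon_j$ and $y_j$. In the other layers $A$ takes all the power, and empty layers are omitted. So the total rates are as required.

For $v,v'\ge1$ we have $(2-v)(2-v')\ge2-vv'$. With the product taken over the common items, every $j$ therefore satisfies
\[
\kappa_j\le\frac{(2x)^M}{\prod(2-v)}\le\frac{8/7}{2-8/7}=\frac43 .
\]

A single item needs power $\kappa_{j-1}(xT_j-T_{j-1})\le\frac43x\sigma_j\le\sigma_j$.

For a common item put $w=2^{-y_j}\in(0,1)$, so that $\sigma_j=(1-xw)T_j$. The larger of its two powers is
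\[
\frac{v_j}2\,\kappa_jT_j\Big(1-\Big(1-\frac{v_j}2\Big)w\Big)\le\frac{16}{21}\Big(1-\frac37w\Big)T_j\le(1-xw)T_j .
\]
The last inequality is linear in $w$. It holds at $w=0$, and it holds at $w=1$ because $64/147<0.46<1-x$.

An excess item needs power only if $\epsilon_j<y_j$. In that case the product of the $v_h$ over the excess items $h\le j$ equals $8/7$, and all later excess items have $v=1$. A pair with both items among the first $j$ contributes the factor $2x/v$ to $\kappa_j$. Any other pair contributes at most $2x$. Hence $\kappa_j\le\frac78(2x)^M\le1$, and the power is
\[
N_j\big(1-2^{-(y_j-\epsilon_j)}\big)\le T_j(1-2^{-y_j})=\sigma_j .
\]

\subsection{Case (ii)}
All items are common, and the reduction preserves this. Use the same layers with $v_j=1$. Then $\kappa_j=(2x)^j\le4(1-x)$. With $w=2^{-y_j}$, each user needs power
\[
\tfrac12\kappa_jT_j(1-w/2)\le(1-x)(2-w)T_j\le(1-xw)T_j=\sigma_j .
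\]
The last inequality holds at $w=0$ because $x\ge\frac12$, and it is an equality at $w=1$.

\section{Proof of Lemma~\ref{lem:down}}\label{app:down}
For an active $k$ put $\hat b_k=g_k\zeta_k/(1+g_k\zeta_k)$. We prove by induction that $\hat b_k\ge b_k$. This implies $\zeta_k\ge0$, because $1+g_k\zeta_k>0$.

From each pair that has an active index at most $k$, take the largest such index. This gives a transversal $\T=\{u_1<\dots<u_l=k\}$ of non-redundant messages. Let $\mathcal J$ be the set of active indices $j\le k$ outside $\T$. These are exactly the weak partners of the strong members of $\T$. By construction,
\[
r(\T)=\sum_{u\in\T}c_u(u)+\sum_{j\in\mathcal J}c_j(\nu(j)).
\]

For $j\le k$, let $u(j)$ be the least element of $\T$ that is at least $j$. If $j\in\mathcal J$, then $\nu=\nu(j)$ is strong and $\nu\le\bar j\le k$. The index $m(\nu)$ is the largest active index of its pair, so it belongs to $\T$. Since $j\le m(\nu)\le\nu$, we get $u(j)\le\nu$, and hence $c_j(\nu(j))\ge c_j(u(j))$.

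Inactive layers have $c_j(\cdot)=0$. Therefore $r(\T)\ge\sum_{j\le k}c_j(u(j))$. This sum telescopes between consecutive elements of $\T$. With $u_0=0$,
\[
2^{r(\T)}\ge\prod_{h=1}^l\frac{1+g_{u_h}\zeta_{u_{h-1}}}{1+g_{u_h}\zeta_{u_h}}
=(1+g_{u_1})(1-\hat b_k)\prod_{h<l}\Big(1-\hat b_{u_h}+\hat b_{u_h}\frac{g_{u_{h+1}}}{g_{u_h}}\Big).
\]
Each factor of the last product is at least $1$ and is nondecreasing in $\hat b_{u_h}$. By the induction hypothesis we may replace $\hat b_{u_h}$ by $b_{u_h}$ for $h<l$. Comparison with \eqref{eq:down} gives $1-\hat b_k\le1-b_k$.

\section{Proof of Theorem~\ref{thm:sym}(b)}\label{app:sym}
We pass to a physically degraded channel, as Ozarow and Leung-Yan-Cheong do~\cite{Ozarow}, and use El Gamal's feedback version~\cite{ElGamal} of Bergmans' converse~\cite{Bergmans}.

Let all four signal-to-noise ratios of pair $k$ equal $g_k=L^k-1$, with $L\ge4$. Let every component of $\bR$ be $\log L$. A transversal whose largest pair is $k$ has at most $k$ elements, so $\bR\in\Cb$. Suppose that the common rate $r=\log L-\delta$ is achievable with arbitrary codes.

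Write $W_k$ for the message of $A_k$, $W_0$ for all the messages of the $B$'s, and $Y_k$ for the output of $B_k$. At time $t$, maximal-ratio combining of $Y_{1,t},\dots,Y_{k,t}$ gives a sufficient statistic $\tilde Y_{k,t}=X_t+\tilde Z_{k,t}$, whose noise has variance $\lambda_k=1/(g_1+\dots+g_k)$. The downlink noises at time $t$ are independent of $X_t$, the messages and the past. Moreover, $\tilde Y_{k,t}$ equals $\tilde Y_{k+1,t}$ plus independent Gaussian noise of variance $\lambda_k-\lambda_{k+1}$.

Let $H_{k,t}=(Y_1^{t-1},\dots,Y_k^{t-1},W_0,\dots,W_{k-1})$, and define $\mu_k$ and $\mu'_k$ by
\[
\log(\pi e\mu_k)=\frac1n\sum_th(\tilde Y_{k,t}|H_{k,t}),\qquad
\log(\pi e\mu'_k)=\frac1n\sum_th(\tilde Y_{k,t}|H_{k,t},W_k).
\]
Fano's inequality and the chain rule give $\mu_k\ge2^{r-o(1)}\mu'_k$. Also $\mu_1\le1+\lambda_1$ and $\mu'_M\ge\lambda_M$.

For $k<M$, condition further on $Y_{k+1}^{t-1}$ and apply the conditional entropy power inequality:
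\[
h(\tilde Y_{k,t}|H_{k,t},W_k)\ge\log\Big(2^{h(\tilde Y_{k+1,t}|H_{k+1,t})}+\pi e(\lambda_k-\lambda_{k+1})\Big).
\]
The right side is convex in the entropy, so averaging over $t$ gives $\mu'_k\ge\mu_{k+1}+\lambda_k-\lambda_{k+1}$. Chaining these inequalities, with $\lambda_{M+1}=0$, yields
\[
1+\lambda_1\ge\sum_{k=1}^M2^{kr}(\lambda_k-\lambda_{k+1}).
\]
As $L\to\infty$, the left side tends to $1$ and the right side tends to $\sum_{k=1}^M2^{-k\delta}$. This limit exceeds $1$ because $\delta<\log\phi_M$. So $\bR-\delta$ is not achievable when $L$ is large.

\end{document}
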